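# A short proof of the stability of complex hyperbolic space under Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H. Wu's stability theorems for complex hyperbolic space $\mathbb{CH}^m$, $m\ge2$, and its closed quotients. It consists of a Bochner inequality, an average over spheres, and a contraction on a fixed time interval. With holomorphic sectional curvature $-1$, the Ricci–DeTurck flow is exponentially stable in the Hölder spaces with weight $e^{\tau r}$ for every $0<\tau<m$. Wu's statement also includes $\tau\ge m$, and we show that it is false there.

## 1. Results and background

### Setting

Let $m\ge 2$. Let $(M,g_0)$ be $\mathbb{CH}^m$ or a closed quotient of it, with holomorphic sectional curvature $-1$, so that $\operatorname{Ric}(g_0)=-\frac{m+1}2g_0$. Lengths, traces, integrals and $\nabla$ refer to $g_0$. The curvature-normalized Ricci–DeTurck flow is

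$$\partial_tg=-2\operatorname{Ric}(g)-(m+1)g+\mathcal L_Wg,\qquad W^k=g^{pq}\big(\Gamma(g)-\Gamma(g_0)\big)^k_{pq}.\tag{1}$$

This is the gauge used in [Wu]. Omitting $\mathcal L_Wg$ gives the curvature-normalized Ricci flow. A *solution* of (1) is classical for $t>0$, with $g$, $g^{-1}$ and $\nabla g$ bounded and continuous on each $M\times[0,T]$.

On $\mathbb{CH}^m$ let $r$ be the distance from an origin $o$. On a closed quotient put $r\equiv0$, so that weights play no role, and take balls in the universal cover. The space $C^s_\tau$ of symmetric 2-tensors has the norm

$$\|h\|_{s,\tau}=\sup_x\, e^{\tau r(x)}\|h\|_{C^s(B(x,1))}.$$

The little Hölder space $\mathfrak h^s_\tau$ is the closure of $C_c^\infty$ in $C^s_\tau$. These are Wu's spaces, with tensors and their derivatives measured by $g_0$. The appendix explains why his coordinate formula must be read in this way.

**Theorem 1.** *Let $0<\eta<1$, and assume one of the following:*

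* *(a) $M$ is closed and $0<\omega<1$;*
* *(b) $M=\mathbb{CH}^m$, $0<\tau<m$ and $0<\omega<\tau(m-\tau)$.*

*If $\|h_0\|_{1+\eta,\tau}$ is sufficiently small, then (1) has a unique solution $g=g_0+h$ with $h(0)=h_0$. It exists for all time, is smooth for $t>0$, and satisfies*

$$\|h(t)\|_{k,\tau}\le C_ke^{-\omega t}\|h_0\|_{1+\eta,\tau}\qquad(t\ge1,\ k=0,1,2,\dots).$$

*If $h_0\in\mathfrak h^{1+\eta}_\tau$, then $h\in C([0,\infty);\mathfrak h^{1+\eta}_\tau)$. Moreover, for every $\rho\in(0,1)$, $h(t)$ lies in $\mathfrak h^{2+\rho}_\tau$ for $t>0$ and tends to $0$ exponentially in that space.*

**Corollary 2.** *In case (a) there are a $C^1$ diffeomorphism $\psi$ and a smooth curvature-normalized Ricci flow $\hat g(t)$, $t>0$, such that $\psi^*\hat g(t)\to g_0+h_0$ uniformly as $t\to0$, and $\hat g(t)\to g_0$ exponentially in every $C^k$ as $t\to\infty$. If $h_0$ is smooth, then so is $\psi$, and $\psi^*\hat g(t)$ is the unique smooth normalized Ricci flow starting at $g_0+h_0$.*

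**Theorem 3.** *On $\mathbb{CH}^m$ there is a smooth compactly supported tensor $h_*$ such that, for every small $\varepsilon>0$, the solution of (1) with $h_0=\varepsilon h_*$ satisfies*

$$\liminf_{t\to\infty}\,t\,\|h(t)\|_{0,m}>0,\qquad \inf_{t\ge0}\|h(t)\|_{0,\tau}>0\quad\text{for }\tau>m.$$

### Relation to Wu's statements

Theorems 1.1 (closed case) and 1.2 (noncompact case) of [Wu] assert the following. For each $\rho$ there is $\eta\in(\rho,1)$ such that data close to $g_0$ in $\mathfrak h^{1+\eta}_\tau$ converge exponentially to $g_0$ in $\mathfrak h^{2+\rho}_\tau$. Neither can be proved exactly as printed.

* Theorem 1.1 is printed for the flow without the DeTurck term. But $\phi^*g_0$ is stationary for that flow for every diffeomorphism $\phi$, however close to the identity. One must either include the DeTurck term, as Wu's proof does, or allow a diffeomorphism. Theorem 1(a) and Corollary 2 give these two versions.
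* Theorem 1.2 is printed for all $\tau>m/2$. By Theorem 3 it is false for $\tau\ge m$. The last step of Wu's proof infers the spectrum on $\mathfrak h_\tau$ from an $L^2$ inequality, but an embedding into $L^2$ controls only the eigenvalues.

Thus we prove Wu's theorems in every case in which they hold. We also allow every $\eta$, include $0<\tau\le m/2$, and obtain all derivatives and an explicit rate. Our normalization is the one implicit in Wu's volume bound $Ce^{mR}$. For curvature $-c$, rescaling moves the threshold to $\tau=m\sqrt c$.

### Previous work, and what is new

In the closed case, Dai–Wang–Wei [DWW] proved stability for data close in $C^k$, $k\ge3$, using Šešum's theorem [Se]. Kröncke [Kr] treats general closed Einstein metrics by a Łojasiewicz–Simon inequality. Stolarski–Waldron [SW] recently gave a simpler approach in the integrable Ricci-flat setting.

Real hyperbolic space was treated by Schnürer–Schulze–Simon [SSS] using energy estimates, and by Bahuaud–Guenther–Isenberg–Mazzeo [BGIM] using sectoriality on weighted Hölder spaces. On $\mathbb{CH}^m$, Bamler [Ba] proved pointed Cheeger–Gromov convergence under very weak decay assumptions, using heat kernel estimates derived from the root structure. The weighted elliptic theory is due to Biquard [Bi].

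The only arguments I know for weighted exponential convergence on $\mathbb{CH}^m$ are Wu's and its generalization by Williams–Wu [WW]. They develop an interpolation theory for the spaces $\mathfrak h^s_\tau$ and then apply Simonett's maximal regularity theorem [Si].

The proof below needs no interpolation spaces, sectorial operators, root systems, heat kernel asymptotics or entropy. The only parabolic theory it imports is linear Schauder theory on a finite time interval. The new part is the passage to weighted decay: a short proof of the $L^2$ gap $m^2/4$ (Wu has $(m-1)/2$), followed by one Cauchy–Schwarz inequality. To my knowledge, the exact range of positive weights is also new. The nonlinear step is the classical argument for linearized stability.

Sections 2–4 prove Theorem 1. The remaining sections concern the corrections to the printed statements.

### Standard facts used

**The equation.** By Shi's formula [Sh, Lemma 2.1], equation (1) reads

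$$\partial_th=g^{ab}\nabla_a\nabla_bh+2\mathring Rh+A(h)*h*h+B(h)*\nabla h*\nabla h.\tag{2}$$

Here $\mathring Rh(Y,Z)=\sum_a h(R(E_a,Y)Z,E_a)$ for an orthonormal frame $E_a$, and $*$ denotes contraction. The coefficients $A,B$ are smooth functions of $h$, the same in every unitary frame. Put $L=\Delta+2\mathring R$. In divergence form, as in [KL], equation (2) becomes

$$\partial_th-Lh=\operatorname{div}F(h)+f(h),\qquad F^a(h)=(g^{ab}-g_0^{ab})\nabla_bh.\tag{3}$$

Both $F$ and $f$ are smooth functions of $(h,\nabla h)$ that vanish to second order at $0$.

**Schauder theory.** Fix $T<\infty$ and $\tau\ge0$. Let $\mathcal X_\tau=C_\tau^{1+\eta,(1+\eta)/2}$ and $\mathcal Y_\tau=C_\tau^{\eta,\eta/2}$ be the parabolic Hölder spaces on $M\times[0,T]$, weighted as above. We use the interior estimates for linear parabolic systems with scalar principal part, and the following fact.

**(S)** *For $u_0\in C^{1+\eta}_\tau$ and $F,f\in\mathcal Y_\tau$, the problem $\partial_tu-Lu=\operatorname{div}F+f$, $u(0)=u_0$, has a unique weak solution in $\mathcal X_\tau$. It is smooth if the data are, and*

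$$\|u\|_{\mathcal X_\tau}\le C_T\big(\|u_0\|_{1+\eta,\tau}+\|(F,f)\|_{\mathcal Y_\tau}\big).$$

For the local theory see [LSU], [Li, Ch. IV] and [Sc]. The global statement follows in the usual way. One patches local solutions with a uniform partition of unity, absorbs the lower-order errors for small $T$, and continues in time. The constants are uniform because all unit balls are isometric and the weight varies by a bounded factor on each. Statement (S) gives no information about decay in time.

Write $S_tu_0$ for the solution with $F=f=0$. By uniqueness in $\mathcal X_0$, solutions do not depend on $\tau$, and $S_t$ commutes with isometries.

## 2. The spectral gap

Let $\|\cdot\|$ denote the $L^2$ norm, and put $\mathcal E(h)=\int|\nabla h|^2-2\langle\mathring Rh,h\rangle$.

**Lemma 4.** *For $h\in H^1$ we have $\mathcal E(h)\ge\|h\|^2$. On $\mathbb{CH}^m$ we have $\mathcal E(h)\ge\frac{m^2}4\|h\|^2$.*

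The proof combines Bochner identities of Calabi–Vesentini type [CV] with a Kähler potential of bounded gradient, a device of Donnelly–Fefferman [DF].

*Proof.* By density we may assume $h\in C_c^\infty$. The curvature tensor is

$$R(X,Y)Z=-\tfrac14\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle JY,Z\rangle JX-\langle JX,Z\rangle JY+2\langle X,JY\rangle JZ\big).$$

Hence $2\mathring Rh=\frac12\big(h-3h(J\cdot,J\cdot)-(\operatorname{tr}h)g_0\big)$. The splitting into $J$-invariant and $J$-anti-invariant tensors is orthogonal, parallel and preserved by $\mathring R$. We may therefore treat the two types separately.

If $h$ is invariant, then

$$\mathcal E(h)\ge\|\nabla h\|^2+\|h\|^2.\tag{4}$$

If $h$ is anti-invariant, then $2\mathring Rh=2h$, and $h$ is the real part of a symmetric tensor $u_{ij}$ of type $(2,0)$. Normalize $\|u\|=1$. Use a unitary frame $e_k$ of $T^{1,0}M$, sum over repeated indices, and write $\nabla=\nabla'+\nabla''$ by type. Since $R(e_k,\bar e_l)e_i=-\frac12(\delta_{kl}e_i+\delta_{il}e_k)$, we have

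$$[\nabla_k,\nabla_{\bar l}]u_{ij}=\delta_{kl}u_{ij}+\tfrac12(\delta_{il}u_{kj}+\delta_{jl}u_{ik}).\tag{5}$$

Put $N=\|\nabla''u\|^2$. Contracting $k$ with $l$ and integrating against $\bar u$ gives

$$\|\nabla'u\|^2=N+m+1,\qquad\text{so}\qquad \frac{\mathcal E(h)}{\|h\|^2}=\|\nabla u\|^2-2=2N+m-1.\tag{6}$$

Together with (4), this proves the first assertion.

Now realize $\mathbb{CH}^m$ as the Siegel domain $\{y>0\}$, where $y=\operatorname{Re}\zeta_m-\sum_{j<m}|\zeta_j|^2$. With $b=-\log y$, the metric is $(g_0)_{i\bar j}=2\partial_i\partial_{\bar j}b$. Thus the forms

$$\sqrt2\,\partial b,\qquad \sqrt2\,e^{b/2}d\zeta_j\quad(j<m)\tag{7}$$

are a unitary coframe. In a unitary frame, $b_{k\bar l}=\frac12\delta_{kl}$ and $|\partial b|^2=\frac12$. So $|\nabla b|=1$ and $\Delta b=m$. For every compactly supported tensor $w$,

$$\int\langle\nabla b,\nabla|w|^2\rangle=-m\|w\|^2.\tag{8}$$

By Cauchy–Schwarz, $\|\nabla w\|\ge\frac m2\|w\|$, which is a McKean-type bound. With (4), this settles the invariant case.

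For the anti-invariant case, use the metric connection $D=\nabla+\alpha(\partial b-\bar\partial b)$ with $\alpha$ real. It satisfies (5) with the extra term $-\alpha\delta_{kl}u_{ij}$. This time contract $l$ with $i$, which gives $[D_k,D_{\bar i}]u_{ij}=(\frac{m+3}2-\alpha)u_{kj}$. By Cauchy–Schwarz and integration by parts,

$$\|D'u\|^2\ge\int D_ku_{ij}\,\overline{D_iu_{kj}}=\|D_{\bar i}u_{ij}\|^2+\frac{m+3}2-\alpha.$$

Choose $\alpha=\frac m2$, so that $\|D'u\|^2\ge\frac32$, and put $\beta=\frac m2-1\ge0$. We expand the following two squares. Their cross terms combine into $\alpha\beta$ times the integral (8), so (6) gives

$$\begin{aligned}
\tfrac32\beta&\le\beta\,\|\nabla'u+\alpha\,\partial b\otimes u\|^2+\alpha\,\|\nabla''u+\beta\,\bar\partial b\otimes u\|^2\\
&=(\alpha+\beta)N+\beta(m+1)-m\alpha\beta+\tfrac12\alpha\beta(\alpha+\beta)\\
&=(m-1)\big(N-\tfrac12\beta^2\big)+\tfrac32\beta .
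\end{aligned}$$

Hence $2N\ge\beta^2$. By (6), $\mathcal E(h)/\|h\|^2\ge\beta^2+m-1=m^2/4$. ∎

## 3. Linear decay in the weighted norm

**Lemma 5.** *Under (a) or (b),*

$$\|S_tu_0\|_{1+\eta,\tau}\le Ce^{-\omega t}\|u_0\|_{0,\tau}\qquad(u_0\in C^{1+\eta}_\tau,\ t\ge2).$$

*Proof.* In case (a), Lemma 4 gives $\|S_tu_0\|\le e^{-t}\|u_0\|$, and interior estimates finish the proof.

In case (b), interior estimates reduce the claim to

$$|S_tu_0(x)|\le Ce^{-\omega t}e^{-\tau r(x)}\|u_0\|_{0,\tau}\qquad(t\ge1).\tag{9}$$

We may assume that $u_0$ has compact support. Indeed, since $\tau>0$, cutoffs of $u_0$ converge to $u_0$ in the unweighted $C^{1+\eta}$ norm, and (S) lets us pass to the limit. By (S), $u=S_tu_0$ and $\nabla u$ then decay in space faster than every exponential.

Define $a>0$ by $\omega=m^2/4-a^2$. The hypothesis $\omega<\tau(m-\tau)$ says exactly that

$$a>|\tau-m/2|.\tag{10}$$

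*The value at the origin.* We use a weighted energy estimate in the manner of Davies [Da]. Integration by parts and Lemma 4 give

$$\tfrac12\tfrac d{dt}\|e^{-ar}u\|^2=-\mathcal E(e^{-ar}u)+a^2\|e^{-ar}u\|^2\le-\omega\|e^{-ar}u\|^2.$$

By interior estimates, $|S_tu_0(o)|\le Ce^{-\omega t}\|e^{-ar}u_0\|$ for $t\ge1$. The Riesz representation theorem therefore gives a unique kernel $K_t$ with

$$S_tu_0(o)=\int K_tu_0,\qquad\|e^{ar}K_t\|\le Ce^{-\omega t}.\tag{11}$$

The group $U(m)$ fixes $o$, commutes with $S_t$, and is transitive on each sphere about $o$. By uniqueness of the kernel, $|K_t|$ is a radial function.

*The value at any point.* Use the ball model with $o=0$. Then $p(z):=1-|z|^2=\cosh^{-2}(r/2)$ is comparable to $e^{-r}$. The isometry $\varphi_x$ that exchanges $0$ and $x$ satisfies [Ru, Theorem 2.2.2]

$$p(\varphi_x(z))=\frac{p(x)\,p(z)}{|1-\langle z,x\rangle|^2}.$$

Let $\Phi_x$ be the radial function obtained by averaging $p(z)^\tau|1-\langle z,x\rangle|^{-2\tau}$ over the spheres about $0$. Apply (11) to $\varphi_x^*u_0$. Because $|K_t|$ is radial,

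$$|S_tu_0(x)|\le C\|u_0\|_{0,\tau}\,p(x)^\tau\int|K_t|\,\Phi_x\le Ce^{-\omega t}\|u_0\|_{0,\tau}\,p(x)^\tau\,\|e^{-ar}\Phi_x\|.$$

It remains to bound $\|e^{-ar}\Phi_x\|$ independently of $x$.

*The spherical average* (compare [Ru, Proposition 1.4.10]). By (10) we can choose $0<\sigma<\min(\tau,m/2)$ with $a+2\sigma-\tau>m/2$. Since $p(z)\le2|1-\langle z,x\rangle|$,

$$p(z)^\tau|1-\langle z,x\rangle|^{-2\tau}\le Cp(z)^{2\sigma-\tau}|1-\langle z,x\rangle|^{-2\sigma}.$$

After a rotation, $\langle z,x\rangle=s\xi_1$ with $\xi=z/|z|$ and $s=|x||z|<1$. If $|1-s\xi_1|<\delta<\frac12$, then

$$\operatorname{Re}\xi_1>1-\delta,\qquad|\operatorname{Im}\xi_1|<2\delta,\qquad|\xi_2|^2+\dots+|\xi_m|^2<2\delta.$$

This part of the unit sphere has measure $O(\delta^m)$. As $2\sigma<m$, the spherical averages of $|1-s\xi_1|^{-2\sigma}$ are bounded uniformly in $s$. Therefore

$$e^{-ar}\Phi_x\le Ce^{-(a+2\sigma-\tau)r}.$$

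The right side is in $L^2$, because spheres have area $O(e^{mr})$. This proves (9). ∎

## 4. Proof of Theorem 1

**Existence and decay.** Apply Lemma 5 with a slightly larger $\omega$, and fix $T\ge2$ so large that

$$\|S_Tu_0\|_{1+\eta,\tau}\le\tfrac12e^{-\omega T}\|u_0\|_{1+\eta,\tau}.$$

The function $Q=(F,f)$ in (3) vanishes to second order at $0$. So for $h,h'$ small in $\mathcal X_\tau$,

$$\|Q(h)-Q(h')\|_{\mathcal Y_{2\tau}}\le C\big(\|h\|_{\mathcal X_\tau}+\|h'\|_{\mathcal X_\tau}\big)\|h-h'\|_{\mathcal X_\tau}.\tag{12}$$

The same bound then holds in the weaker norm of $\mathcal Y_\tau$.

Let $\delta=\|h_0\|_{1+\eta,\tau}$, and let $\Psi(h)$ be the solution in (S) with data $h_0$ and $Q(h)$. For small $\delta$, (S) and (12) show that $\Psi$ is a contraction of the closed ball of radius $2C_T\delta$ in $\mathcal X_\tau$. Its fixed point $h$ solves (3) on $[0,T]$, and $\|h-S_th_0\|_{\mathcal X_\tau}\le C'\delta^2$. If $\delta$ is small enough, it follows that

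$$\|h(T)\|_{1+\eta,\tau}\le\tfrac12e^{-\omega T}\delta+C'\delta^2\le e^{-\omega T}\delta.$$

We can therefore restart at times $T,2T,\dots$ with the same constants. This gives a global weak solution with

$$\|h(jT+\cdot)\|_{\mathcal X_\tau}\le2C_Te^{-\omega jT}\delta\qquad(j=0,1,2,\dots).\tag{13}$$

**Higher derivatives.** Regard (2) as a homogeneous linear system for $h$. By (13) its coefficients are uniformly bounded in $C^{\eta,\eta/2}$, and the leading ones are $C^1$ in space. Interior regularity and bootstrapping show that $h$ is smooth for $t>0$, and that

$$\|h(t)\|_{C^k(B(x,1))}\le C_{k,t_0}\sup_{B(x,2)\times[t-t_0,t]}|h|\qquad(t\ge t_0>0).\tag{14}$$

Together, (13) and (14) give the estimate in Theorem 1.

**Uniqueness.** By (3), the difference $u$ of two solutions satisfies, on any finite time interval,

$$\partial_tu=\nabla_a\big(g^{ab}\nabla_bu+O(|u|)\big)+O(|u|+|\nabla u|).$$

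Pair this with $e^{-2mr}u$, integrate by parts, and absorb the gradient terms. This gives $\frac d{dt}\|e^{-mr}u\|^2\le C\|e^{-mr}u\|^2$. So $u(0)=0$ forces $u\equiv0$.

**Little Hölder spaces.** Let $\mathcal X^\circ$ be the closure of $C_c^\infty(M\times[0,T])$ in $\mathcal X_\tau$. For smooth compactly supported data, the solution in (S) is smooth and lies in $\mathcal X_{\tau+1}$. Cutting it off shows that it lies in $\mathcal X^\circ$. By continuity, $\Psi$ preserves $\mathcal X^\circ$ when $h_0\in\mathfrak h^{1+\eta}_\tau$, so the fixed point lies in $\mathcal X^\circ$. The same holds at each restart.

Hence $h\in C([0,\infty);\mathfrak h^{1+\eta}_\tau)$, and $h=o(e^{-\tau r})$ at spatial infinity, locally uniformly in $t$. By (14), every derivative of $h(t)$ is also $o(e^{-\tau r})$ when $t>0$. So $h(t)\in\mathfrak h^{2+\rho}_\tau$, and the estimate with $k=3$ gives exponential convergence in that space. ∎

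## 5. Proof of Corollary 2

We first show that $|\nabla^2h|\le Ct^{(\eta-1)/2}$ for $0<t\le1$. In normal coordinates at $x$, let $\ell$ be the first-order Taylor polynomial of $h_0$. By (13), $h-\ell=O(t^{(1+\eta)/2})$ on $B(x,\sqrt t)\times[0,t]$. By (2), $(\partial_t-g^{ab}\partial_a\partial_b)(h-\ell)$ is bounded in $C^{\eta,\eta/2}$. The interior Schauder estimate at scale $\sqrt t$ gives the claim.

Thus $\|W(t)\|_{C^1}$ is integrable near $t=0$. By Theorem 1, every $\|W(t)\|_{C^k}$ decays exponentially as $t\to\infty$. So the flow

$$\partial_t\psi_t=-W\circ\psi_t,\qquad\psi_0=\mathrm{id},$$

is a continuous family of $C^1$ diffeomorphisms, and it converges to a $C^1$ diffeomorphism $\psi$. For $t>0$ the map $\psi_t\circ\psi^{-1}$ is the flow from time $\infty$ back to time $t$. It is therefore smooth, and it tends to the identity exponentially in every $C^k$.

Set $\hat g(t)=(\psi_t\circ\psi^{-1})^*g(t)$. The pullback cancels $\mathcal L_Wg$ in (1), so $\hat g$ is a normalized Ricci flow, and it has the two stated limits. If $h_0$ is smooth, then by uniqueness $g$ agrees with DeTurck's smooth short-time solution. So $\psi_t$ and $\psi$ are smooth. Uniqueness of the smooth Ricci flow on a closed manifold is Hamilton's theorem [Ha]. ∎

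## 6. Proof of Theorem 3

The obstruction is a bounded solution of $Lv=0$; compare the cusp deformations in [Ba].

In the Siegel domain let $\theta=d\zeta_1$ and $V=e^b\,\theta\otimes\theta$. By (7), $|V|$ is a nonzero constant and $b_{\bar k}\theta_k=0$. Apply $\nabla_i$ to this identity and use $\nabla_i\theta_k=\nabla_k\theta_i$. The result is $b_{\bar k}\nabla_k\theta=-\frac12\theta$, and hence $b_{\bar k}\nabla_kV=-\frac12V$. Since $\theta$ is holomorphic, $\nabla_{\bar k}V=b_{\bar k}V$. By (5),

$$\Delta V=2\nabla_k\nabla_{\bar k}V-(m+1)V=(m-1)V-(m+1)V=-2V.$$

So $v=\operatorname{Re}V$ is bounded and $Lv=0$. By interior estimates, $\nabla v$ is bounded too.

Let $h_*=\chi v$, where $\chi\ge0$ is a nonzero smooth function with compact support. Apply Section 4 to $h_0=\varepsilon h_*$ with the admissible weight $(m+1)/2<m$. By (12) and (13),

$$\|Q(h)(jT+\cdot)\|_{\mathcal Y_{m+1}}\le C\varepsilon^2e^{-2\omega jT}.\tag{15}$$

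Applying (S) with weight $m+1$ on successive intervals gives $\|h(t)\|_{1+\eta,m+1}\le Ce^{\kappa t}$ for some $\kappa>0$.

Since $e^{-(m+1)r}$ is integrable, we may pair (3) with $v$. The function $I(t)=\int\langle h(t),v\rangle$ satisfies, by $Lv=0$ and (15),

$$I'(t)=\int\langle f,v\rangle-\langle F,\nabla v\rangle=O(\varepsilon^2e^{-2\omega t}).$$

Also $I(0)=c_0\varepsilon$ with $c_0=\int\chi|v|^2>0$. So for small $\varepsilon$ we have $I(t)\ge c_0\varepsilon/2$ for all $t$.

If $\tau>m$, then $I(t)\le C\|h(t)\|_{0,\tau}$, which proves the second assertion. For the first, split the integral at radius $R$:

$$c_0\varepsilon/2\le I(t)\le CR\,\|h(t)\|_{0,m}+Ce^{\kappa t-R}.$$

Now take $R=(\kappa+1)t$. ∎

## Appendix: the meaning of Wu's norms

Wu writes his norms with the components $\partial^\ell h_{ij}$ in the global normal chart $x\in\mathbb C^m$ at $o$. He stipulates that lengths are computed with $g_0$, and treats $\partial$ and $\nabla$ as differing by bounded terms. We have accordingly used covariant norms. His overlapping annuli then give a norm equivalent to ours.

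One might instead take the bare absolute values of the components. The coordinate functions have bounded gradients and Hessians, so the bare $C^0$ and $C^1$ norms dominate ours. Hence Theorem 3 still disproves the statement for $\tau\ge m$. With that reading it also fails for $0<\tau<m$, as follows.

Choose $\eta<\eta'<1$, $\gamma=\frac12\min(\tau,\frac12)$ and $\tau<\tau'<\tau+\gamma(1-\eta')$. Put

$$\vartheta=\operatorname{Re}x_1/r,\qquad q=\chi(r)e^{-\tau'r}|\vartheta|^{1+\eta'},\qquad h_0=\varepsilon q\,dr^2,$$

where $\chi\ge0$ is smooth, vanishes for $r\le1$, and equals $1$ for $r\ge2$. Then $h_0$ is small in $\mathfrak h^{1+\eta}_\tau$ under either reading.

Fix $t>0$. By (S), (12) and the identity $\operatorname{tr}Lh=(\Delta-m-1)\operatorname{tr}h$,

$$\operatorname{tr}h(t)=\varepsilon e^{-(m+1)t}e^{t\Delta}q+O(e^{-2\tau r}).$$

The scalar heat kernel is positive and decays faster than every exponential. Also $|\nabla\vartheta|\le Ce^{-r/2}$ for $r\ge1$. On a large sphere $r=R$, with $\delta=e^{-\gamma R}$, it follows that

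$$e^{t\Delta}q\le Ce^{-(\tau'+1/2)R}\ \text{ where }\vartheta=0,\qquad e^{t\Delta}q\ge ce^{-\tau'R}\delta^{1+\eta'}\ \text{ where }|\vartheta|=\delta.$$

Take a second difference along the circle $s\mapsto(Re^{is},0,\dots,0)$, centered at $s=\pi/2$. It shows that $|\partial_s^2\operatorname{tr}h(t)|\ge c'e^{-\tau'R}\delta^{\eta'-1}$ at some point of the circle.

On the other hand, the rotations $x\mapsto e^{is}x$ are isometries and are linear in the chart. A finite bare $C^2_\tau$ norm would therefore give $|\partial_s^2\operatorname{tr}h(t)|\le CR^2e^{-\tau R}$. By the choice of $\tau'$, the two bounds are incompatible for large $R$. So the bare $C^2_\tau$ norm of $h(t)$ is infinite for every $t>0$.
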